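\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Hm}{\mathcal H_{N-1}}
\newcommand{\E}{\mathcal E}
\newcommand{\Oc}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\SD}{\Sigma_D}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Nonradial domains in nonconvex cones]{A short proof of the existence of nonradial domains for an overdetermined problem in nonconvex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iacopetti, Pacella and Weth showed that, in a class of nonconvex cones, the torsional energy has a volume-constrained minimizer which is not a spherical sector. This gives a nonradial solution of a mixed overdetermined problem. We present a short proof of their theorem. Concentration-compactness is replaced by one differential inequality, which yields existence and boundedness together. Domain derivatives are replaced by one explicit test function.
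\end{abstract}

\maketitle

\section{Introduction}

This paper is about a version of Serrin's problem for domains inside a cone. Given a smooth domain $D\subset\Sp^{N-1}$, $N\ge2$, put
\[
\SD:=\{r\theta;\ r>0,\ \theta\in D\}.
\]
The boundary of a domain $\Omega\subset\SD$ splits into $\Gamma_\Omega:=\partial\Omega\cap\SD$ and $\Gamma_{1,\Omega}:=\partial\Omega\cap\partial\SD$. One asks for which $\Omega$ there are a constant $\mu>0$ and a solution of
\begin{equation}\label{eq:over}
\begin{cases}
-\Delta u=1&\text{in }\Omega,\\
u=0,\quad \frac{\partial u}{\partial\nu}=-\mu&\text{on }\Gamma_\Omega,\\
\frac{\partial u}{\partial\nu}=0&\text{on }\Gamma_{1,\Omega}\setminus\{0\}.
\end{cases}
\end{equation}
Here $\nu$ is the outer normal, and the value $-\mu$ is prescribed only at the regular points of $\Gamma_\Omega$.

The problem is variational. For a quasi-open set $\Omega\subset\SD$ of finite measure, let $H^1_0(\Omega;\SD)$ consist of the functions in $H^1(\SD)$ which vanish quasi-everywhere in $\SD\setminus\Omega$. The \emph{torsion function} $u_\Omega$ is the minimizer in this space of
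\[
J(v):=\frac12\int_{\SD}|\nabla v|^2\,dx-\int_{\SD}v\,dx .
\]
It satisfies weakly all the conditions in \eqref{eq:over}, except possibly the one containing $\mu$. The \emph{torsional energy} is $\E(\Omega;\SD):=J(u_\Omega)$, and for $c>0$ we set
\[
\Oc_c(\SD):=\inf\{\E(\Omega;\SD);\ \Omega\subset\SD\text{ quasi-open},\ |\Omega|\le c\}.
\]

Each spherical sector $\Omega_{D,R}:=\SD\cap B_R$, where $B_R=B_R(0)$, carries a radial solution of \eqref{eq:over}. Pacella and Tralli proved that convex cones allow little else.

\begin{theorem}[{\cite[Theorem 1.1]{PT}}]
Let $\SD$ be convex, and let $\Omega\subset\SD$ be a bounded domain with $\Gamma_\Omega$ smooth and $\Hm(\Gamma_{1,\Omega})>0$. If \eqref{eq:over} has a classical solution in $W^{1,\infty}(\Omega)\cap W^{2,2}(\Omega)$, then $\Omega$ is a spherical sector or a half-ball resting on a flat piece of $\partial\SD$.
\end{theorem}

Iacopetti, Pacella and Weth \cite[Theorem 1.2]{IPW} showed that this rigidity can fail without convexity. Our purpose is to give a simpler proof of their result, which we now state. Let $\lambda_1(D)$ be the first positive Neumann eigenvalue of $-\Delta_{\Sp^{N-1}}$ in $D$, and let $\Sp^{N-1}_+$ be a hemisphere. Let $d^*\in\{5,6,7\}$ be the critical dimension of the one-phase free boundary problem (see Section \ref{sec:prop}).

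\begin{theorem}\label{thm:main}
Assume that
\begin{equation}\label{eq:hyp}
\lambda_1(D)<N-1\qquad\text{and}\qquad\Hm(D)\le\Hm(\Sp^{N-1}_+).
\end{equation}
Then, for every $c>0$, the infimum $\Oc_c(\SD)$ is attained by a bounded, open and connected set $\Omega^*$ of volume $c$. This set is not a spherical sector, and $\Hm(\Gamma_{1,\Omega^*})>0$. Its relative boundary $\Gamma_{\Omega^*}$ is a smooth hypersurface outside a relatively closed set $S$, where:
\begin{itemize}
\item[(i)] $S$ is empty if $N<d^*$;
\item[(ii)] $S$ consists of isolated points, hence is at most countable, if $N=d^*$;
\item[(iii)] $S$ has Hausdorff dimension at most $N-d^*$ if $N>d^*$.
\end{itemize}
Finally,
\[
\frac{\partial u_{\Omega^*}}{\partial\nu}=-\sqrt{\frac{2(N+2)}{Nc}\,|\Oc_c(\SD)|}\qquad\text{on }\Gamma_{\Omega^*}\setminus S .
\]
\end{theorem}

In \cite{IPW} the second inequality in \eqref{eq:hyp} is strict; the case of equality needs no extra work here. That paper also gives examples of admissible $D$. Its companion theorem for the perimeter, where existence comes from \cite{RR}, is not our subject.

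The proof in \cite{IPW} has two long parts. The sector is excluded by computing two domain derivatives of $\E$ along radial graphs. A minimizer is then produced by concentration-compactness, and its boundedness is deduced afterwards from Bucur's theory of shape subsolutions \cite{B}. Concentration-compactness is also the method in the later work on cylinders \cite{CIP}, and the whole scheme has recently been carried over to the first eigenvalue in cones \cite{Af}.

We work with functions instead of sets. The first condition in \eqref{eq:hyp} is used through the competitor $\frac1{2N}(1-r^2+2tr\psi(\theta))_+$, where $\psi$ is a Neumann eigenfunction. Its energy is an elementary integral. For existence, we minimize a penalized energy in $\SD\cap B_R$ and compare a minimizer $u$ with $\min\{u,(s-x\cdot e)_+\}$. The mass $W(s)$ removed by this cut satisfies $W\le C|W'|^{1+1/N}$, which bounds the diameter of $\{u>0\}$ independently of $R$. The second condition in \eqref{eq:hyp} keeps such a set near the vertex. So the minimum does not depend on $R$ when $R$ is large, and we obtain a bounded global minimizer. No $L^\infty$ bound or density estimate enters this argument.

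Several ideas are borrowed. The use of $\psi$, the comparison with a half-space by flattening and reflection, and the argument for connectedness come from \cite{IPW}. Deducing existence from a diameter bound is the strategy of Mazzoleni and Pratelli \cite{MP} for Dirichlet eigenvalues; see also \cite{B,BM}. Our differential inequality is modelled on the classical proof that isoperimetric regions are bounded (see \cite{RR}), and other truncations of torsion functions appear in \cite{BDV,DV}. Volume penalization goes back to \cite{AAC}.

No result of \cite{IPW} is used. Besides textbook facts on Sobolev spaces and linear elliptic equations, we quote the Saint-Venant inequality and two local regularity theorems for one-phase free boundaries. The assertions (i)--(iii) are taken from free boundary theory in \cite{IPW} as well. Here we verify the hypothesis under which that theory applies, and this also gives the value of the normal derivative.

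Section \ref{sec:prel} rewrites the problem as a sharp inequality. Section \ref{sec:sector} rules out the sectors, and Section \ref{sec:exist} constructs a bounded minimizer. Section \ref{sec:prop} establishes its remaining properties and completes the proof of Theorem \ref{thm:main}.

\section{Preliminaries on the torsional energy}\label{sec:prel}

Unless otherwise indicated, integrals are over $\SD$ and $\|\cdot\|$ is the norm of $L^2(\SD)$. We write
\[
p:=1+\frac2N\in(1,2],\qquad V(v):=|\{v>0\}|,\qquad X:=\{v\in H^1(\SD);\ v\ge0,\ V(v)<\infty\}.
\]

Being smooth, $D$ is a union of open caps of a fixed small radius. Each cap spans a convex cone $\mathcal C\subset\SD$, and $x+\mathcal C\subset\mathcal C$ for $x\in\mathcal C$. Thus $\SD$ satisfies the cone condition. By \cite[Theorems 4.12 and 6.3]{AF}, the restriction $H^1(\SD)\to L^2(\SD\cap B_R)$ is compact for every $R>0$, and
\[
\|f\|_{L^{N/(N-1)}}\le C\big(\|\nabla f\|_{L^1}+\|f\|_{L^1}\big)\qquad\text{for }f\in W^{1,1}(\SD).
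\]
Applying this to $f(tx)$ and letting $t\to\infty$ removes the last term. The choice $f=v^2$ and H\"older's inequality then give
\begin{equation}\label{eq:poinc}
\|v\|\le C\,V(v)^{1/N}\|\nabla v\|\qquad\text{for }v\in X .
\end{equation}
In particular torsion functions exist and are unique, and the constant
\begin{equation}\label{eq:K}
K:=\sup_{v\in X\setminus\{0\}}\frac{\int v\,dx}{\|\nabla v\|\,V(v)^{p/2}}
\end{equation}
is finite. By its definition,
\begin{equation}\label{eq:G}
G(v):=2J(v)+K^2V(v)^p\ \ge\ \big(\|\nabla v\|-KV(v)^{p/2}\big)^2\ \ge\ 0\qquad\text{for }v\in X.
\end{equation}
We call $u\in X\setminus\{0\}$ an \emph{extremal} if $G(u)=0$. The dilation $v\mapsto t^2v(\cdot/t)$ multiplies $V$ by $t^N$ and $G$ by $t^{N+2}$, so it maps extremals to extremals.

\begin{lemma}\label{lem:equiv}
For every $c>0$,
\[
2\,\Oc_c(\SD)=\inf\{2J(v);\ v\in X,\ V(v)=c\}=-K^2c^p .
\]
If $u$ is an extremal with $V(u)=c$, then $\{u>0\}$ attains $\Oc_c(\SD)$ and has torsion function $u$. Conversely, the torsion function of a set attaining $\Oc_c(\SD)$ is an extremal.
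\end{lemma}

\begin{proof}
The quotient in \eqref{eq:K} is unchanged by dilations and by positive factors, and $\min_{t>0}2J(tv)=-(\int v\,dx)^2/\|\nabla v\|^2$. This gives the second equality. For $v\in X$, taken quasi-continuous, the set $\{v>0\}$ is quasi-open and $\E(\{v>0\};\SD)\le J(v)$. On the other hand, let $|\Omega|\le c$. Then $u_\Omega\ge0$ because $J(|u_\Omega|)\le J(u_\Omega)$, and \eqref{eq:G} yields
\[
2J(u_\Omega)\ge-K^2V(u_\Omega)^p\ge-K^2c^p .
\]
This proves the first equality. The last two assertions are the equality cases of these inequalities.
\end{proof}

The torsion function of $\Omega_{D,1}$ is $U(x):=\frac1{2N}(1-|x|^2)_+$, and
\begin{equation}\label{eq:U}
V(U)=\frac{\Hm(D)}N,\qquad \int U\,dx=\|\nabla U\|^2=\frac{V(U)}{N(N+2)} .
\end{equation}
Testing \eqref{eq:K} with $U$ we find
\begin{equation}\label{eq:kappa}
K\ \ge\ \kappa(D):=\frac1{\sqrt{N(N+2)}}\left(\frac N{\Hm(D)}\right)^{1/N},
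\end{equation}
with equality exactly when $G(U)=0$. Put $K_+:=\kappa(\Sp^{N-1}_+)$, so that $\kappa(\Sp^{N-1})=2^{-1/N}K_+$. The Saint-Venant inequality (see \cite{T}) says that balls are optimal in $\R^N$. In other words,
\begin{equation}\label{eq:SV}
\int_{\R^N}v\,dx\le2^{-1/N}K_+\,\|\nabla v\|_{L^2(\R^N)}\,|\{v>0\}|^{p/2}
\end{equation}
for all nonnegative $v\in H^1(\R^N)$ with $|\{v>0\}|<\infty$.

\section{A condition for nonminimality of the spherical sector}\label{sec:sector}

In $\R^N$, adding a linear function to $1-|x|^2$ translates the unit ball, to first order. We imitate this in the cone.

\begin{theorem}\label{thm:sector}
If $\lambda_1(D)<N-1$, then $K>\kappa(D)$, and no spherical sector attains $\Oc_c(\SD)$ for any $c>0$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:equiv} and scaling, it suffices to show that $G(U)>0$. Suppose that $G(U)=0$. Then \eqref{eq:U} gives
\begin{equation}\label{eq:mult}
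pK^2V(U)^{p-1}=N^{-2}.
\end{equation}
Let $\psi\in C^\infty(\overline D)$ be a Neumann eigenfunction for $\lambda_1(D)$ with $\int_D\psi^2\,d\sigma=1$, and recall that $\int_D\psi\,d\sigma=0$. Define
\[
v_t(r\theta):=\frac1{2N}\big(1-r^2+2tr\psi(\theta)\big)_+,\qquad \rho(s):=s+\sqrt{1+s^2}=e^s+O(s^3).
\]
The function $v_t$ is positive exactly where $r<\rho(t\psi(\theta))$, and there
\[
N^2|\nabla v_t|^2=(r-t\psi)^2+t^2|\nabla_{\Sp^{N-1}}\psi|^2 .
\]
Hence $v_t\in X$, and in polar coordinates
\begin{equation}\label{eq:polar}
2N^2J(v_t)+V(v_t)=\int_D\Big(\Phi(t\psi)+\frac{t^2}N\,\rho(t\psi)^N\,|\nabla_{\Sp^{N-1}}\psi|^2\Big)\,d\sigma ,
\end{equation}
where
\begin{align*}
\Phi(s)&:=\int_0^{\rho(s)}\big[(r-s)^2-N(1-r^2+2sr)+1\big]\,r^{N-1}\,dr\\
&\phantom{:}=\frac{N+1}{N+2}\,\rho(s)^{N+2}-2s\,\rho(s)^{N+1}+\frac{s^2+1-N}N\,\rho(s)^N
=\Phi(0)-\frac{N-1}N\,s^2+O(s^3).
\end{align*}
Since $\psi$ has mean zero, $V(v_t)=\frac1N\int_D\rho(t\psi)^N\,d\sigma=V(U)+O(t^2)$. So \eqref{eq:mult} implies
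\[
N^2K^2\big(V(v_t)^p-V(U)^p\big)=V(v_t)-V(U)+O(t^4).
\]
Subtracting from \eqref{eq:polar} its value at $t=0$, where $v_0=U$, we conclude that
\[
N^2G(v_t)=\frac{t^2}N\big(\lambda_1(D)-(N-1)\big)+O(t^3).
\]
This is negative for small $t\ne0$, contrary to \eqref{eq:G}.
\end{proof}

\section{Existence of bounded minimizers for the torsional energy}\label{sec:exist}

By \eqref{eq:SV} and even reflection, $K_+$ is the value of $K$ for a half-space. The hypothesis of the next theorem is therefore the same as that of \cite[Theorem 6.8]{IPW}, namely $\Oc_c(\SD)<\Oc_c(\Sigma_{\Sp^{N-1}_+})$.

\begin{theorem}\label{thm:exist}
If $K>K_+$, there is an extremal $u$ with $V(u)=1$ which vanishes outside a ball.
\end{theorem}

\begin{proof}
Fix a number $k$ with
\[
\max\{K_+,\,2^{-1/N}K\}<k<K .
\]
For $0<R\le\infty$, with $B_\infty=\R^N$, set
\[
F(v):=2J(v)+k^2V(v),\qquad X_R:=\{v\in X;\ V(v)\le1,\ v=0\text{ a.e. outside }B_R\},\qquad m_R:=\inf_{X_R}F .
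\]

\medskip
\noindent\textbf{Step 1:} \emph{For finite $R$ the infimum $m_R$ is attained, and $m_R\to m_\infty=k^2-K^2<0$ as $R\to\infty$. A function attaining $m_\infty$ is an extremal with $V=1$.}
\medskip

For $v\in X_\infty$ we have
\[
F(v)=G(v)+k^2\big(V(v)-V(v)^p\big)-(K^2-k^2)V(v)^p\ \ge\ k^2-K^2,
\]
and equality forces $V(v)=1$ and $G(v)=0$. By Lemma \ref{lem:equiv} the bound is sharp. Multiplication by cut-off functions approximates $v$ in $H^1\cap L^1$ without increasing $V$, so $m_R\to m_\infty$.

Let $R<\infty$. Since $F(v)\ge\|\nabla v\|^2-2K\|\nabla v\|$, a minimizing sequence in $X_R$ is bounded in $H^1(\SD)$, by \eqref{eq:poinc}. A subsequence converges weakly in $H^1$, strongly in $L^1$ and almost everywhere. By Fatou's lemma $V$ is lower semicontinuous along it. So the limit belongs to $X_R$ and attains $m_R$.

\medskip
\noindent\textbf{Step 2:} \emph{There is $L>0$, independent of $R$, such that every minimizer $u$ of $F$ in $X_R$ vanishes a.e. outside a cube of side $2L$.}
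\medskip

Fix a unit vector $e$ and write $z=x\cdot e$. Choose $s_0$ so that the hyperplane $\{z=s_0\}$ divides $\{u>0\}$ into two parts of equal measure. For $s\ge s_0$ put
\[
w=w_s:=u-\min\{u,(s-z)_+\}.
\]
The set $\{w>0\}$ is the disjoint union of
\[
A_s:=\{u>0,\ z\ge s\}\qquad\text{and}\qquad T_s:=\{z<s<z+u\},
\]
whose measures satisfy $a:=|A_s|\le\frac12$ and $b=b(s):=|T_s|\le1$. Almost everywhere, $\nabla w$ equals $\nabla u$ in $A_s$, equals $\nabla u+e$ in $T_s$, and vanishes elsewhere. In particular $w\in X$.

As $0\le w\le u$, the functions $u+tw$ with $|t|<1$ lie in $X_R$ and have the same positivity set as $u$. Minimality gives $\int\nabla u\cdot\nabla w\,dx=\int w\,dx$. We use this identity twice. First, $u-w\in X_R$ and $V(u-w)=V(u)-a$, so
\[
0\le F(u-w)-F(u)=\|\nabla w\|^2-k^2a .
\]
Second, by \eqref{eq:K},
\[
\|\nabla w\|^2=\int w\,dx+\int_{T_s}e\cdot\nabla w\,dx\le\big(K(a+b)^{p/2}+\sqrt b\,\big)\|\nabla w\| .
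\]
Since $\frac p2=\frac12+\frac1N\le1$, we have $(a+b)^{p/2}\le a^{p/2}+b^{p/2}\le2^{-1/N}\sqrt a+\sqrt b$. Therefore
\[
k\sqrt a\ \le\ \|\nabla w\|\ \le\ 2^{-1/N}K\sqrt a+(K+1)\sqrt b .
\]
Because $k>2^{-1/N}K$, both $a$ and $\|\nabla w\|^2$ are at most a constant times $b$. Another application of \eqref{eq:K} gives
\begin{equation}\label{eq:ode}
W(s):=\int w_s\,dx\le K\|\nabla w\|\,(a+b)^{p/2}\le C_0\,b(s)^{1+1/N}\qquad\text{for all }s\ge s_0,
\end{equation}
where $C_0$ depends only on $N$, $K$ and $k$.

Now $w_s(x)$ is the length of the interval $(z,z+u(x))\cap(s,\infty)$. By Fubini's theorem $W(s)=\int_s^\infty b(\tau)\,d\tau$, so $W$ is absolutely continuous and $W'=-b$ a.e. Hence \eqref{eq:ode} shows that $W(s_0)\le C_0$ and that, as long as $W>0$,
\[
\big(W^{1/(N+1)}\big)'\le-\frac1{N+1}\,C_0^{-N/(N+1)}\qquad\text{a.e.}
\]
It follows that $W(s_0+L)=0$ for $L:=(N+1)C_0$. Thus $u=0$ a.e. in $\{z\ge s_0+L\}$. Replacing $(e,s_0)$ by $(-e,-s_0)$ gives $u=0$ a.e. in $\{z\le s_0-L\}$. It remains to let $e$ run through an orthonormal basis.

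\medskip
\noindent\textbf{Step 3:} \emph{There is $\delta>0$ such that $F(v)\ge0$ whenever $v\in X_\infty$ vanishes a.e. outside $B_{\delta|y|}(y)$ for some $y\in\SD$.}
\medskip

It suffices to prove
\begin{equation}\label{eq:far}
\int v\,dx\le k\,\|\nabla v\|\,V(v)^{p/2},
\end{equation}
since then $V(v)\le1$ gives $F(v)\ge(\|\nabla v\|-kV(v)^{1/2})^2$. We prove \eqref{eq:far} with no restriction on $V(v)$. It is invariant under dilations, so we may assume $y\in D$.

Let $\eps:=k/K_+-1>0$. Near each point of $\overline D$ the cone coincides, after a rotation, with a set $H_g=\{x_N>g(x')\}$, where $g:\R^{N-1}\to\R$ is $\eps$-Lipschitz. At points of $\partial D$ this follows from smoothness, and at points of $D$ a constant $g$ will do. By compactness of $\overline D$, there is $\delta>0$ such that a representation of this kind holds in $B_{2\delta}(y)$ for every $y\in\overline D$.

Extend $v$ by zero from $\SD\cap B_{2\delta}(y)$ to $H_g$, and set
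\[
\tilde v(x',x_N):=v\big(x',g(x')+|x_N|\big).
\]
The map $(x',x_N)\mapsto(x',g(x')+x_N)$ is bi-Lipschitz and preserves volume. So $\tilde v\in H^1(\R^N)$ and
\[
\int_{\R^N}\tilde v\,dx=2\int v\,dx,\qquad|\{\tilde v>0\}|=2V(v),\qquad\|\nabla\tilde v\|_{L^2(\R^N)}\le\sqrt2\,(1+\eps)\|\nabla v\| .
\]
Inequality \eqref{eq:SV} for $\tilde v$ now gives \eqref{eq:far}.

\medskip
\noindent\textbf{Step 4:} \emph{Conclusion.}
\medskip

Put $R_0:=2\sqrt N L/\delta$. Take $R<\infty$ so large that $m_R<0$. Let $u_R$ attain $m_R$, and let $Q$ be the open cube given by Step 2. If $Q$ contained a point $y\in\SD$ with $|y|\ge R_0$, then $Q\subset B_{\delta|y|}(y)$, and Step 3 would give $m_R\ge0$. Hence $u_R\in X_{R_0}$, and $m_{R_0}\le m_R$. Letting $R\to\infty$ we get $m_{R_0}=m_\infty$. By Step 1, a minimizer of $F$ in $X_{R_0}$ is the required extremal.
\end{proof}

\begin{corollary}\label{cor:exist}
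If \eqref{eq:hyp} holds, then $K>K_+$, so Theorem \ref{thm:exist} applies.
\end{corollary}

\begin{proof}
Theorem \ref{thm:sector} and the formula for $\kappa$ in \eqref{eq:kappa} give $K>\kappa(D)\ge K_+$.
\end{proof}

\section{Regularity of minimizers and proof of Theorem \ref{thm:main}}\label{sec:prop}

We first recall the facts we need about the one-phase functional of Alt and Caffarelli \cite{AC},
\[
\A(v;B):=\int_B|\nabla v|^2\,dx+\mu^2\,|\{v>0\}\cap B|,\qquad\mu>0 .
\]
The number $d^*$ is the least dimension in which $\A$ has a nonzero, nonnegative, one-homogeneous global minimizer other than the functions $\mu(x\cdot e)_+$, $|e|=1$; see \cite{W}. One has $5\le d^*\le7$ by \cite{JS,DJ}. The recent preprint \cite{O} asserts that $d^*=7$, but we do not rely on it.

The following theorem is due to David and Toro \cite{DT} for the Lipschitz bound, and to David, Engelstein and Toro \cite[Sections 6--8]{DET} for the rest. See \cite{DS} for another approach.

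\begin{theorem}\label{thm:DET}
Let $B^0\subset\R^N$ be a ball, let $M>0$, and let $u\in H^1(B^0)$ be nonnegative. Assume that
\begin{equation}\label{eq:almost}
\A(u;B)\le(1+Mr)\,\A(v;B)\qquad\text{for all nonnegative }v\in u+H^1_0(B),
\end{equation}
whenever $B$ is a ball of radius $r$ with $\overline B\subset B^0$. Then $u$ is locally Lipschitz in $B^0$.

Call $x_0\in\partial\{u>0\}\cap B^0$ regular if $u(x_0+r_jx)/r_j\to\mu(x\cdot e)_+$ locally uniformly, for some $r_j\to0^+$ and some unit vector $e$. Near a regular point, $\{u>0\}$ is the region on one side of a $C^{1,\alpha}$ graph, for some $\alpha>0$. The other points of $\partial\{u>0\}\cap B^0$ form a relatively closed set $S$ with the properties \textup{(i)--(iii)} of Theorem \ref{thm:main}.
\end{theorem}

Higher regularity goes back to Kinderlehrer and Nirenberg \cite{KN}. A direct proof starting from $C^{1,\alpha}$ is in \cite{LZ}, where the statement is normalized to $\Delta u=1$ and $\mu=1$.

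\begin{theorem}\label{thm:KN}
Suppose that, near $x_0\in\partial\Omega$, the open set $\Omega$ is of class $C^{1,\alpha}$ and $u\in C^{1,\alpha}(\overline\Omega)$ satisfies $-\Delta u=1$ in $\Omega$, with $u=0$ and $|\nabla u|=\mu>0$ on $\partial\Omega$. Then $\partial\Omega$ is of class $C^\infty$ near $x_0$.
\end{theorem}

In the next three propositions we assume that $K>K_+$ and that $u$ is an extremal with $V(u)=1$. We take
\[
\mu:=\sqrt p\,K .
\]

\begin{proposition}\label{prop:almost}
There are $M,r_0>0$ such that \eqref{eq:almost} holds for every ball $B$ of radius $r\le r_0$ with $\overline B\subset\SD$.
\end{proposition}

\begin{proof}
Extend $v$ by $u$ outside $B$, and put $\tau:=V(v)-1\ge-1$. Bernoulli's inequality gives
\[
(1+\tau)^p\le(1+\tau)\big(1+(p-1)\tau\big)\le1+p\tau+\tau^2 .
\]
Since $G(u)=0\le G(v)$, it follows that
\[
\A(u;B)-\A(v;B)\le2\int_B(u-v)\,dx+K^2\tau^2 .
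\]
Write $Z:=\A(u;B)+\A(v;B)$. We have $|\tau|\le|B|$ and $\mu^2|\tau|\le Z$, so $K^2\tau^2\le|B|Z$. Moreover $u-v\le0$ where $u=0$, so Poincar\'e's inequality in $H^1_0(B)$ yields
\[
\int_B(u-v)\,dx\le|\{u>0\}\cap B|^{1/2}\,\|u-v\|_{L^2(B)}\le CrZ .
\]
Thus $\A(u;B)-\A(v;B)\le C_1rZ$ for $r\le1$, where $C_1\ge1$ depends only on $N$ and $K$. This gives \eqref{eq:almost} with $r_0=1/(2C_1)$ and $M=4C_1$.
\end{proof}

Theorem \ref{thm:DET} therefore applies in every small ball contained in $\SD$. In particular $u$ is locally Lipschitz in $\SD$, and $\Omega:=\{u>0\}$ is open. By Lemma \ref{lem:equiv}, $u=u_\Omega$.

\begin{proposition}\label{prop:conn}
The set $\Omega$ is connected, and $\Hm(\Gamma_{1,\Omega})>0$.
\end{proposition}

\begin{proof}
Suppose that $\Omega$ is the disjoint union of two nonempty open sets $\Omega_1$ and $\Omega_2$. As $u=0$ on $\partial\Omega_i\cap\SD$, the functions $u_i:=u\chi_{\Omega_i}$ are locally Lipschitz with $\nabla u_i=\chi_{\Omega_i}\nabla u$ a.e., so they belong to $X$. Since $2J(u)=-K^2$, we reach the contradiction
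\[
0\le G(u_1)+G(u_2)=K^2\big(|\Omega_1|^p+|\Omega_2|^p-1\big)<0 .
\]

If $\Hm(\Gamma_{1,\Omega})=0$, then $u$ has zero trace on $\partial\SD\setminus\{0\}$. Its extension by zero then lies in $H^1(\R^N\setminus\{0\})=H^1(\R^N)$. So \eqref{eq:SV} gives $-K^2=2J(u)\ge-2^{-2/N}K_+^2$, which contradicts $K>K_+$.
\end{proof}

\begin{proposition}\label{prop:reg}
Outside a relatively closed set $S$ satisfying \textup{(i)--(iii)}, the relative boundary $\Gamma_\Omega$ is smooth and $\frac{\partial u}{\partial\nu}=-\mu$.
\end{proposition}

\begin{proof}
Let $S$ be the set of points of $\Gamma_\Omega$ which are not regular. By Theorem \ref{thm:DET} it is relatively closed and satisfies (i)--(iii).

Near a regular point $x_0$ the set $\Omega$ is of class $C^{1,\alpha}$, with $-\Delta u=1$ in $\Omega$ and $u=0$ on $\Gamma_\Omega$. Hence $u$ is $C^{1,\alpha}$ up to the boundary there \cite[Corollary 8.36]{GT}, and
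\[
\frac{u(x_0+rx)}r\to\big(\nabla u(x_0)\cdot x\big)_+\qquad\text{as }r\to0^+ .
\]
By the definition of a regular point, $|\nabla u(x_0)|=\mu$. Since $u$ is positive in $\Omega$ and vanishes on $\Gamma_\Omega$, this means that $\frac{\partial u}{\partial\nu}(x_0)=-\mu$. This holds on all of $\Gamma_\Omega\setminus S$, which is therefore smooth by Theorem \ref{thm:KN}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By scaling we may take $c=1$. Corollary \ref{cor:exist} provides an extremal $u$ with $V(u)=1$ which vanishes outside a ball. By Lemma \ref{lem:equiv}, the bounded set $\Omega^*:=\{u>0\}$ attains $\Oc_1(\SD)$ and has torsion function $u$. It is not a spherical sector, by Theorem \ref{thm:sector}. The other assertions follow from Propositions \ref{prop:almost}--\ref{prop:reg}, because
\[
\mu^2=pK^2=\frac{2(N+2)}N\,|\Oc_1(\SD)| .\qedhere
\]
\end{proof}

\end{document}
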